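\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,geometry}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{condition}[proposition]{Condition}
\numberwithin{equation}{section}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Ev}{\mathcal{A}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Sharp Moderate Deviations for Stochastic Differential Equations with Jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}
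\maketitle

\begin{abstract}
Exit probabilities for small noise stochastic differential equations driven by a Poisson random measure, in finite and infinite dimensions, are determined up to a factor $1+o(1)$. For nondegenerate noise the result holds on the whole moderate deviation range and for every convex domain. The probability is equivalent to that of a Gaussian problem in which each supporting half-space is moved until it has its true large deviation cost. Proofs rest on a dimension-free comparison between unions of Poisson half-spaces and unions of Gaussian half-spaces.

\medskip\noindent\textbf{MSC 2020 subject classifications:} 60F10, 60H15, 60J76, 60G70, 65C05
\end{abstract}

\section{Introduction}

Budhiraja, Dupuis and Ganguly \cite{BDG} proved moderate deviation principles (MDP) for finite and infinite dimensional stochastic differential equations (SDE) driven by a Poisson random measure (PRM). Their method has since been applied to particle systems \cite{BW} and to equations of fluid dynamics \cite{DXZZ,GS}. All these results are logarithmic. If the jumps have size $\eps$ and the deviation has size $a$, with $\sqrt\eps\ll a\ll1$, they give a probability only up to a factor $\exp\{o(a^2/\eps)\}$. This limitation is pointed out in \cite{BDG}, where importance sampling is proposed as a remedy. Schemes based on an MDP were later studied, for other models, in \cite{DJ,GSS}.

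The aim of this paper is to find the probabilities themselves. For a sum $S_n$ of independent copies of a centered real random variable with an exponential moment, the answer is Cram\'er's theorem \cite[Chapter VIII]{Pe}. If $I$ is the large deviation rate function and $\bar\Phi$ is the standard normal tail, then
\begin{equation}\label{cramer}
\PP(S_n>na_n)\sim\bar\Phi\big(\sqrt{2nI(a_n)}\big)\quad\text{whenever }0\le a_n\to0 .
\end{equation}
So the Gaussian approximation is exact throughout the moderate range, once the threshold is moved to give the event its correct cost.

We show that this rule remains valid for nonlinear dynamics, and that it can be applied to a continuum of thresholds at once. Consider
\[
dX^\eps(t)=b(X^\eps(t))\,dt+\eps\int_\XX G(X^\eps(t-),y)\,\tilde N(dy,dt)
\]
in $\RR^d$, where $\tilde N$ is a compensated PRM with intensity $\eps^{-1}\nu(dy)dt$. Let $X^0$ be the limit of $X^\eps$, let $Z$ be the Gaussian limit of $(X^\eps-X^0)/\sqrt\eps$, and let $\sigma^2(t,h)$ be the variance of $\la h,Z(t)\ra$. Let $D\ne\RR^d$ be any closed convex neighborhood of $0$. Write $I(t,h)$ for the large deviation cost of reaching, at time $t$, the supporting hyperplane of $X^0(t)+aD$ with normal $h$. If the noise is nondegenerate, then for every $a=a(\eps)$ with $\sqrt\eps\ll a\ll1$,
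\begin{multline}\label{main}
\PP\big(X^\eps(t)-X^0(t)\notin aD\text{ for some }t\le T\big)\\
\sim\PP\Big(\frac{\la h,Z(t)\ra}{\sigma(t,h)}>\sqrt{\frac{2I(t,h)}{\eps}}\text{ for some }t\in[t_0,T],\ |h|=1\Big).
\end{multline}
Here $t_0>0$ is a small constant that removes the times at which exit is negligible. The right side is a Gaussian boundary crossing probability, for which there is an extensive theory \cite{Pi}.

The estimate behind \eqref{main} is uniform over all families of half-spaces, so the domain may have corners and may depend on time. The most likely exit point need not be unique or nondegenerate. The jumps need only one exponential moment, whereas \cite{BDG} assumes an exponential moment of their square. The same theorem covers semilinear stochastic partial differential equations.

We also determine what happens for degenerate noise. The uncorrected Gaussian approximation is exact for $a\ll\eps^{1/3}$. Correcting the thresholds extends this to $a\ll\eps^{1/4}$, up to logarithms. Both exponents are sharp. Beyond $\eps^{1/4}$ the correlations must be corrected too, and we give a formula that holds whenever $a\log^8(1/\eps)\to0$. Finally, the proof yields an importance sampling estimator whose relative variance is polynomial in $1/\eps$.

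The earlier sharp results that we know of are of two kinds. The first kind requires regular geometry. It includes the multivariate forms of \eqref{cramer} in \cite{vB,Os}, Wentzell's asymptotics for finite dimensional jump processes and smooth functionals with a nondegenerate extremal \cite[Chapter 5]{We}, and the boundary crossing approximations for random walks and fields in \cite{SY,CL1,CL2}. The second kind, such as \cite{KMB,FK}, allows high dimension but compares with an uncorrected Gaussian law. In general such a comparison cannot pass the scale $\eps^{1/3}$.

We now describe the proof. Each half-space determines an exponential tilt of the PRM, and we split the probability among these tilts, following an idea of Siegmund and Yakir \cite{SY}. Under one tilt only the nearby half-spaces matter. We compare them with their Gaussian counterparts by interpolating a smoothed maximum, as in \cite{Ch,CCK}. Done directly, this gives an error $a^3/\eps$. Two facts remove the factor $a^2/\eps$. First, matching the costs cancels the large part of every mean. This is a many-threshold form of the signed root transformation of saddlepoint theory \cite{LR}. Second, the large part of the variance lies in a single direction, where one can integrate by parts. The nonlinearity is handled by a Poisson version of the concentration argument of Chen and Shao \cite{CS}.

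Section \ref{S2} states the general comparison theorem and the results for SDE. They are proved in Sections \ref{S3} and \ref{S4}. Section \ref{S5} shows that the exponents are sharp and treats the pollutant model of \cite{BDG}.

\medskip\noindent\textbf{Notation:} We write $\ell(x)=x\log x-x+1$. The norm and inner product of $L^2(\mu)$ are $\|\cdot\|_\mu$ and $\la\cdot,\cdot\ra_\mu$. The constant $C$ may change from line to line. It is absolute in Section \ref{S3}. In Section \ref{S4} it depends only on the fixed data of the model.

\section{Preliminaries and Main Results}\label{S2}

\subsection{Poisson Random Measure and Exponential Tilts}

Let $N$ be a PRM with $\sigma$-finite intensity $\mu$ and let $\tilde N(f)$ be the compensated integral of $f$. For a functional $F$ let $\DD_zF=F(N+\delta_z)-F(N)$. We use the Mecke formula \cite[Theorem 4.1]{LP}: for $F\ge0$,
\[
\EE\int F(z,N)\,N(dz)=\int\EE F(z,N+\delta_z)\,\mu(dz).
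\]
For $g$ with $\int g^2e^{|g|}d\mu<\infty$ define
\[
r(g)=\Big(2\int\ell(e^g)\,d\mu\Big)^{1/2},\quad
\xi(g)=\tilde N(g)-\int g(e^g-1)\,d\mu,\quad
d\PP_g=e^{\xi(g)+r(g)^2/2}\,d\PP .
\]
Under $\PP_g$, $N$ is a PRM with intensity $e^g\mu$, and $\xi(g)$ is the compensated integral of $g$. We regard $\{\xi(g)>0\}$ as a half-space of cost $r(g)^2/2$.

Let $W$ be Gaussian white noise on $L^2(\mu)$ and put $\eta(\chi)=W(\chi)-\|\chi\|_\mu^2$. The Gaussian half-space $\{\eta(\chi)>0\}$ has cost $\|\chi\|_\mu^2/2$.

\subsection{A General Sharp Moderate Deviation Result}

Let $g_1,\dots,g_m,\chi_1,\dots,\chi_m\in L^2(\mu)$ and let $R_1,\dots,R_m$ be nonnegative functionals of $N$. Write $r_i,\xi_i,\PP_i,\eta_i$ for $r(g_i),\xi(g_i),\PP_{g_i},\eta(\chi_i)$, and let $d_{ij}=\|g_i-g_j\|_\mu$.

\begin{condition}\label{C1}
For some $\alpha\in(0,1/3)$ and $\Lambda\ge\log(1/\alpha)$ the following hold for all $i,j$.
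\begin{enumerate}
\item[(a)] There is a function $\kappa\ge\max_k|g_k|$ such that $\int f^2e^{\kappa/\alpha}d\mu\le3(1+\|f\|_\mu^2)$ for $f=g_i$ and for $f=g_i-g_j$.
\item[(b)] $\|\chi_i\|_\mu=r_i\ge1$, \ $\|\chi_i-g_i\|_\mu\le\alpha r_i$, \ and \ $\|(\chi_i-g_i)-(\chi_j-g_j)\|_\mu\le\alpha(1+d_{ij})$.
\item[(c)] $\sum_k e^{-d_{ik}^2/20}\le e^\Lambda$.
\item[(d)] $\PP_i(R_i>\alpha x)\le2e^{-x}$ for $0\le x\le4(r_i^2+\Lambda)$, and $\EE_i\int(\DD_zR_i)^2e^{g_i(z)}\mu(dz)\le\alpha^2$.
\end{enumerate}
\end{condition}

\begin{theorem}\label{T1}
There is an absolute constant $C_0$ with the following property. Suppose that Condition \ref{C1} holds and $C_0\alpha^{1/4}\Lambda^{3/2}\le1$. Let $\Ev$ be any event with
\begin{equation}\label{sandwich}
\bigcup_i\{\xi_i>R_i\}\subset\Ev\subset\bigcup_i\{\xi_i>-R_i\}.
\end{equation}
Then
\[
\Big|\frac{\PP(\Ev)}{\PP(\max_i\eta_i>0)}-1\Big|\le C_0\,\alpha^{1/4}\Lambda^{3/2}.
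\]
\end{theorem}

The bound does not depend on the $r_i$, that is, on how rare the event is. It depends on $m$ only through the local count in (c).

\begin{remark}\label{R1}\rm
There is a canonical choice of the $\chi_i$. Let $\Xi(v)=\mathrm{sgn}(v)\sqrt{2\ell(e^v)}$. Since $\ell(e^v)=\int_0^vue^udu$, we have $\Xi(v)^2=v^2e^{v'}$ for some $v'$ between $0$ and $v$. Hence $\Xi'(v)=e^{v-v'/2}$ and $|\Xi'(v)-1|\le e^{|v|}-1$. By convexity, $e^\kappa-1\le se^{\kappa/s}$ for $0<s\le1$. So for the functions $f$ in (a),
\begin{equation}\label{weights}
\int f^2(e^\kappa-1)\,d\mu\le3\alpha(1+\|f\|_\mu^2),\qquad\|(e^\kappa-1)f\|_\mu\le4\alpha(1+\|f\|_\mu).
\end{equation}
Therefore, if (a) holds with $\alpha\le1/100$ and all $r_i\ge1$, then $\chi_i=\Xi(g_i)$ satisfies (b) with $10\alpha$ in place of $\alpha$. In particular the theorem applies to \emph{any} $m$ half-spaces with $|g_i|\le\alpha$ and $r_i\ge1$, as soon as $\alpha\log^6(m/\alpha)$ is small.
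\end{remark}

\subsection{Finite and Infinite Dimensional SDE}\label{S23}

Let $H$ be a separable Hilbert space, and let $A$ generate a strongly continuous contraction semigroup $S$ on $H$. The finite dimensional case is $H=\RR^d$, $A=0$. Let $\nu$ be a $\sigma$-finite measure on a Polish space $\XX$, and let $\nu_T$ be its product with Lebesgue measure on $[0,T]$. We write $\|\cdot\|_2$ for the norm of $L^2(\nu_T)$. Let $N$ have intensity $\mu=\eps^{-1}\nu_T$. We study
\begin{equation}\label{sde}
X^\eps(t)=S(t)x_0+\int_0^tS(t-s)b(X^\eps(s))\,ds+\eps\int_{\XX\times[0,t]}S(t-s)G(X^\eps(s-),y)\,\tilde N(dy,ds).
\end{equation}

\begin{condition}\label{C2}
\begin{enumerate}
\item[(a)] The map $b:H\to H$ has a bounded and Lipschitz Fr\'echet derivative.
\item[(b)] The map $G:H\times\XX\to H$ is measurable and is Fr\'echet differentiable in $x$. For some function $M$ and all $x,x',y$,
\[
\|G(0,y)\|+\|D_xG(x,y)\|\le M(y),\qquad\|D_xG(x,y)-D_xG(x',y)\|\le M(y)\|x-x'\|.
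\]
\item[(c)] $\int M^2e^{\delta M}d\nu<\infty$ for some $\delta>0$.
\item[(d)] $\OO$ is a set of unit vectors in the domain of $A^*$ with $\sup_{h\in\OO}\|A^*h\|<\infty$. For some $n_0$ and all $u\in(0,1/2)$, it can be covered by $u^{-n_0}$ sets of diameter at most $u$.
\end{enumerate}
\end{condition}

The elements of $\OO$ are the observables. In finite dimensions $\OO$ can be the whole unit sphere. Under Condition \ref{C2}, equation \eqref{sde} has a unique c\`adl\`ag solution \cite{MPR}.

For $\varphi\ge0$ with $L_T(\varphi)=\int\ell(\varphi)d\nu_T<\infty$, let $x^\varphi$ be the mild solution of
\[
\dot x=Ax+b(x)+\int_\XX G(x,y)(\varphi(y,t)-1)\,\nu(dy),\qquad x(0)=x_0 .
\]
It is well defined by \eqref{fenchel} below. Let $X^0$ be the solution for $\varphi=1$, and let $\Gamma_0(t,s)$ be the evolution operator of $A+Db(X^0(t))$. For $p\in H$ put
\[
k_{t,p}(y,s)=1_{\{s\le t\}}\la\Gamma_0(t,s)^*p,G(X^0(s),y)\ra,\qquad\sigma(t,h)=\|k_{t,h}\|_2 .
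\]
Let $W_0$ be white noise on $L^2(\nu_T)$ and let $Z$ be the continuous mild solution of
\[
dZ=(A+Db(X^0))Z\,dt+\int_\XX G(X^0,y)\,W_0(dy,dt),\qquad Z(0)=0.
\]
Thus $\la p,Z(t)\ra=W_0(k_{t,p})$.

Fix $\sigma_0>0$. A \emph{half-space} is a triple $\theta=(t,h,c)\in[0,T]\times\OO\times(0,\infty)$ with $\sigma(t,h)\ge\sigma_0$. Its cost is
\[
I_\theta=\inf\{L_T(\varphi):\la h,x^\varphi(t)-X^0(t)\ra\ge c\}.
\]
For a finite family $\Theta$ of half-spaces, let $a$ be the smallest threshold $c$ and define
\begin{align*}
\pi&=\PP\big(\la h,X^\eps(t)-X^0(t)\ra>c\ \text{ for some }\theta\in\Theta\big),\\
\gamma&=\PP\big(\sqrt\eps\,\la h,Z(t)\ra>\sigma(t,h)\sqrt{2I_\theta}\ \text{ for some }\theta\in\Theta\big),\\
\gamma_0&=\PP\big(\sqrt\eps\,\la h,Z(t)\ra>c\ \text{ for some }\theta\in\Theta\big).
\end{align*}

We also need a subfamily of polynomial size. Let $\bar a=K(a^2+\eps\log(1/\eps))^{1/2}$, where $K$ is a large constant fixed in Section \ref{S42}, and keep only the half-spaces with $c\le\bar a$. Cut $[0,T]$ by a grid of mesh $\eps$, and cut $\OO$ into polynomially many pieces of diameter at most $\sqrt\eps$. From each nonempty product cell choose a half-space of least cost. Call these $\theta_1,\dots,\theta_m$, and let $e^{g_i}$ be the optimal control for $\theta_i$ given by Lemma \ref{L41}. Set
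\[
\hat\gamma=\PP\big(\max\nolimits_i\eta(\Xi(g_i))>0\big).
\]

The next condition says that the noise is nondegenerate in the observed directions.

\begin{condition}\label{C3}
The set $\OO$ lies in a finite dimensional subspace $\mathcal V$ of the domain of $A^*$, and $\int\la h,G(X^0(s),y)\ra^2\nu(dy)$ is bounded away from zero over $s\in[0,T]$ and unit vectors $h\in\mathcal V$.
\end{condition}

Under this condition we cut $\OO$ by a cubic grid in $\mathcal V$. The following is the main result.

\begin{theorem}\label{T2}
Assume Condition \ref{C2}. There is a $C<\infty$, independent of $\eps$ and $\Theta$, such that if $C\sqrt\eps\le a\le1/C$, each of the following estimates holds whenever its right side is at most $1$.
\begin{enumerate}
\item[(a)] If Condition \ref{C3} holds, or if $\Theta$ has one element, then
\[
|\pi/\gamma-1|\le Ca^{1/4}\log^2(1/a).
\]
\item[(b)] $|\pi/\hat\gamma-1|\le Ca^{1/4}\log^2(1/\eps)$.
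\item[(c)] $|\pi/\gamma-1|\le C(a^2/\sqrt\eps)^{1/4}\log^2(1/\eps)$.
\item[(d)] $|\pi/\gamma_0-1|\le C\big(a^3/\eps+\eps^{1/24}\log^2(1/\eps)\big)$.
\end{enumerate}
\end{theorem}

Parts (a), (c) and (d) extend to countable families by monotone convergence. The bound in (a) does not involve $\eps$. It therefore also gives large deviation probabilities, with $a$ small and fixed, up to a factor close to $1$. We do not claim that the error rates are optimal.

\begin{corollary}\label{Cor}
Assume Conditions \ref{C2} and \ref{C3}, with $\OO$ the unit sphere of $\mathcal V$. Let $D\neq\mathcal V$ be a closed convex neighborhood of $0$ in $\mathcal V$. There is a $t_0>0$ such that, whenever $a\to0$ and $a^2/\eps\to\infty$, relation \eqref{main} holds for the orthogonal projection of $X^\eps-X^0$ on $\mathcal V$. Here $I(t,h)=I_{(t,h,c)}$ with $c=a\sup_{x\in D}\la h,x\ra$, and directions with $c=\infty$ are omitted.
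\end{corollary}

\subsection{Importance Sampling}

Let $\Ev_\Theta$ be the event that defines $\pi$, and let $\mathbb Q=(\PP+\PP_1+\dots+\PP_m)/(m+1)$. Mixtures of tilts go back to \cite{SB}. Under $\mathbb Q$ the variable $\hat\pi=1_{\Ev_\Theta}\,d\PP/d\mathbb Q$ is an unbiased estimator of $\pi$.

\begin{theorem}\label{T3}
Assume Condition \ref{C2}. There is a $C<\infty$ such that $\EE_{\mathbb Q}\hat\pi^2\le\eps^{-C}\pi^2$ for every $\Theta$ with $C\sqrt\eps\le a\le1/C$.
\end{theorem}

The $g_i$ are obtained from a contraction mapping, so no Hamilton--Jacobi equation has to be solved.

\section{Proof of Theorem \ref{T1}}\label{S3}

In this section $\|\cdot\|=\|\cdot\|_\mu$. Taking $C_0$ large, we may assume that $\alpha^{1/4}\Lambda^{3/2}$, and hence $\alpha$, is smaller than any given absolute constant. Put
\[
w_i=\frac{e^{-r_i^2/2}}{r_i},\quad\bar w=\sum_iw_i,\quad\pi(u)=\PP(\max_i\xi_i>u),\quad\gamma(u)=\PP(\max_i\eta_i>u).
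\]
The first lemma takes the place of a local limit theorem.

\begin{lemma}\label{L31}
Let $r\ge1$, $|f|\le\kappa$, $\|f\|\ge r/2$ and $\int f^2e^{\kappa/\alpha}d\mu\le15r^2$. Let $N'$ be a PRM whose intensity satisfies $e^{-\kappa}\mu/2\le\mu'\le e^\kappa\mu$, and let $\zeta=\tilde N'(f)$.
\begin{enumerate}
\item[(a)] $\EE e^{-|\zeta+x|}\le C/r$ for all $x\in\RR$.
\item[(b)] Let $R\ge0$ be a functional of $N'$, let $u>0$, and suppose $\EE\int(\DD_zR)^2d\mu'\le u^2$. For every interval $J$ of length $1$,
\[
\PP(\zeta\in J,\ R\ge u)\le Cr^{-1}\,\PP(R>u/2)^{1/4}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The hypotheses give $\int_{\{|f|\le1\}}f^2d\mu'\ge r^2/C$ and $\int(f^2+f^4)d\mu'\le Cr^2$. Let $x_J$ be the midpoint of $J$, and let $k(x)$ be $x-x_J$ truncated at $\pm3/2$. Let $\Psi$ be a $[0,1]$-valued functional with $\EE\int(\DD_z\Psi)^2d\mu'<\infty$. The Mecke formula, extended from integrable $f$ by approximation in $L^2$, gives
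\[
\EE[\zeta k(\zeta)\Psi]=\int f\,\EE\big[(k(\zeta+f)-k(\zeta))\Psi+k(\zeta+f)\DD_z\Psi\big]\,d\mu'.
\]
The quantity $f(k(\zeta+f)-k(\zeta))$ is nonnegative, and it equals $f^2$ if $\zeta\in J$ and $|f|\le1$. Hence
\begin{equation}\label{ibp}
r^2\,\EE[1_J(\zeta)\Psi]\le C\,\EE[|\zeta|\Psi]+C\int|f|\,\EE|\DD_z\Psi|\,d\mu'.
\end{equation}
Taking $\Psi=1$ gives $\PP(\zeta\in J)\le C/r$, which implies (a).

For (b) take $\Psi=\min\{1,(2R/u-1)^+\}$ and let $q=\PP(R>u/2)$. Then $\EE[|\zeta|\Psi]\le Crq^{1/2}$. Also $|\DD_z\Psi|\le2|\DD_zR|/u$, and $\DD_z\Psi=0$ unless $R(N')$ or $R(N'+\delta_z)$ exceeds $u/2$. By the Cauchy--Schwarz inequality and the Mecke formula, the last integral in \eqref{ibp} is at most
\[
2\Big(q\int f^2d\mu'+\EE\big[N'(f^2);R>u/2\big]\Big)^{1/2}\le Crq^{1/4},
\]
since $\EE N'(f^2)^2\le Cr^4$.
\end{proof}

The next lemma shows that distant half-spaces are nearly disjoint. Let $\omega(x)=e^{x-|x|}=\min\{1,e^{2x}\}$.

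\begin{lemma}\label{L32}
For all $i,j$,
\[
\EE\,\omega\Big(\frac{\xi_i+\xi_j}2\Big)+\EE\,\omega\Big(\frac{\eta_i+\eta_j}2\Big)\le C\sqrt{w_iw_j}\,e^{-d_{ij}^2/10}.
\]
Consequently
\begin{equation}\label{negl}
e^{-2\Lambda}\bar w\le C\alpha\,\gamma(0).
\end{equation}
\end{lemma}

\begin{proof}
Assume $r_i\ge r_j$. Let $d=d_{ij}$, $\bar g=(g_i+g_j)/2$ and $\bar\xi=(\xi_i+\xi_j)/2$. The exponential formula for a PRM gives
\[
\EE\,\omega(\bar\xi)=\exp\Big\{-\frac{r_i^2+r_j^2}4-\frac12\big\|e^{g_i/2}-e^{g_j/2}\big\|^2\Big\}\,\EE_{\bar g}\,e^{-|\bar\xi|}.
\]
By \eqref{weights}, $\frac12\|e^{g_i/2}-e^{g_j/2}\|^2\ge\frac18\int(g_i-g_j)^2e^{-\kappa}d\mu\ge d^2/9-1$. If $d\le r_i/2$, then $\|\bar g\|\ge r_i/2$, and Lemma \ref{L31}(a) bounds the last expectation by $C/r_i$. Otherwise it is at most $1\le2d/r_i$. This proves the bound for $\xi$.

For $\eta$ the same identity holds with $\|\chi_i-\chi_j\|^2/8$ as the second term in the exponent, and this is at least $d^2/9-1$. If $d\le r_i/2$, the normal variable $(\eta_i+\eta_j)/2$ has standard deviation at least $r_i/2$. So the same bound follows.

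Finally, $\PP(\eta_i>0)\ge w_i/C$. By Condition \ref{C1}(c) and $2\sqrt{w_iw_j}\le w_i+w_j$, we have $\sum_{i,j}\PP(\eta_i>0,\eta_j>0)\le Ce^\Lambda\bar w$. The second moment inequality gives $\gamma(0)\ge e^{-\Lambda}\bar w/C$, and \eqref{negl} follows because $e^{-\Lambda}\le\alpha$.
\end{proof}

The following argument is due to Nazarov \cite{Na}. It uses only that $\|\chi_i\|=r_i\ge1$.

\begin{lemma}\label{L33}
For $|u|\le1$, $\ e^{-3|u|}\le\gamma(u)/\gamma(0)\le e^{3|u|}$.
\end{lemma}

\begin{proof}
Regard the $\chi_i$ as distinct vectors in a Euclidean space with its standard Gaussian measure. Then $\gamma(u)$ is the measure of the complement of the polyhedron $K_u=\bigcap_i\{\la x,\chi_i\ra\le r_i^2+u\}$. For almost every $u$ the bounding hyperplanes are distinct and $-\gamma'(u)=\sum_is_i/r_i$, where $s_i$ is the Gaussian surface measure of the $i$th face $F_i$.

The sets $\{x+v\chi_i/r_i:x\in F_i,\ v>0\}$ lie outside $K_u$. They are disjoint, because $x$ is the point of $K_u$ nearest to $x+v\chi_i/r_i$. The $i$th set has measure
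\[
s_i\int_0^\infty e^{-v(r_i+u/r_i)-v^2/2}\,dv\ge\frac{s_i}{1+2r_i}\ge\frac{s_i}{3r_i}.
\]
Thus $0\le-\gamma'\le3\gamma$ almost everywhere on $[-1,1]$, and $\gamma$ is absolutely continuous.
\end{proof}

Let $\beta=\alpha^{-1/4}$, $\varrho=\sqrt{60\Lambda}$ and $J_i=\{j:d_{ij}\le\varrho\}$. For $x\in\RR^m$ define
\[
f(x)=\frac{\sum_je^{\beta x_j}}{1+\sum_je^{\beta x_j}},\qquad f_i(x)=\frac{e^{\beta x_i}}{1+\sum_{j\in J_i}e^{\beta x_j}}.
\]
For real $u$, $x-u$ denotes the vector $(x_j-u)_j$. The next lemma is the main step.

\begin{lemma}\label{L34}
For $|u|\le1$ and every $i$,
\[
\Big|\log\frac{\EE f_i(\xi-u)+e^{-2\Lambda}w_i}{\EE f_i(\eta-u)+e^{-2\Lambda}w_i}\Big|\le C\alpha\beta^3\varrho^3 .
\]
\end{lemma}

\begin{proof}
Write $r=r_i$ and $J=J_i$, and index all vectors by $J$. Let $F(x)=e^{-x_i}f_i(x-u)$. Then $0<F(x)\le e^2e^{-|x_i|}$, and all derivatives of $F$ are bounded.

\emph{Step 1: Tilting.} Changing measure by $e^{\xi_i+r^2/2}$ and by $e^{\eta_i+r^2/2}$ gives
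\[
\EE f_i(\xi-u)=e^{-r^2/2}\,\EE F(\tilde N_1(g)+z),\qquad\EE f_i(\eta-u)=e^{-r^2/2}\,\EE F(W(\chi)+z').
\]
Here $N_s$ denotes a PRM with intensity $se^{g_i}\mu$, independent of $W$, and
\begin{align*}
z_j&=\int g_j(e^{g_i}-e^{g_j})\,d\mu=\frac{r^2-r_j^2}2-\int\big(e^{g_j}-e^{g_i}-e^{g_i}(g_j-g_i)\big)\,d\mu,\\
z_j'&=\la\chi_j,\chi_i-\chi_j\ra_\mu=\frac{r^2-r_j^2}2-\frac12\|\chi_i-\chi_j\|^2.
\end{align*}
The first terms on the right agree because the costs were matched. By Taylor's formula, \eqref{weights} and Condition \ref{C1}(b), both subtracted terms equal $d_{ij}^2/2+O(\alpha\varrho^2)$. Hence
\begin{equation}\label{means}
|z_j-z_j'|\le C\alpha\varrho^2,\qquad z_i=z_i'=0.
\end{equation}

\emph{Step 2: Interpolation.} Let $\tilde g_j=e^{g_i/2}g_j$ and $\Delta_j=\chi_j-\tilde g_j$. Then $\|\Delta_i\|\le C\alpha r$ and $\|\Delta_j-\Delta_i\|\le C\alpha\varrho$. For $s\in[0,1]$ let $\psi=\tilde g+s\Delta$ and
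\[
Y=\tilde N_{1-s}(g)+\sqrt s\,W(\psi)+(1-s)z+sz',\qquad\Psi_s(x)=\EE F(Y+x).
\]
Put $v(s)=\Psi_s(0)+e^{-2\Lambda}/r$. We must bound $|\log v(1)-\log v(0)|$. The mean, Gaussian covariance and L\'evy measure of $Y$ are polynomials in $s$. Differentiating gives $v'(s)=T_1+T_2-T_3$, where
\begin{align*}
T_1&=\nabla\Psi_s(0)\cdot(z'-z),\\
T_2&=\frac12\int\Big(4s\,\nabla^2\Psi_s(0)[\tilde g,\Delta]+3s^2\,\nabla^2\Psi_s(0)[\Delta,\Delta]\Big)\,d\mu,\\
T_3&=\int\Big(\Psi_s(g)-\Psi_s(0)-\nabla\Psi_s(0)\cdot g-\tfrac12\nabla^2\Psi_s(0)[g,g]\Big)e^{g_i}\,d\mu.
\end{align*}

\emph{Step 3: The direction of large variance.} Fix $s\in(0,1)$. We have $r/2\le\|\psi_i\|\le2r$ and $\|\psi_j-\psi_i\|\le C\varrho$. Define $\mathbf e\in\RR^J$ by $\mathbf e_j=\la\psi_j,\psi_i\ra_\mu/\|\psi_i\|^2$. Then $|\mathbf e_j-1|\le C\varrho/r$. For any vector $x$ put $\hat x_0=x_i$ and $\hat x_j=x_j-\mathbf e_jx_i$ for $j\in J$. If $\partial_0$ denotes the derivative along $\mathbf e$, then $x\cdot\nabla=\sum_{j\in\{0\}\cup J}\hat x_j\partial_j$.

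Let $n_0=r$ and $n_j=\varrho$ for $j\in J$. Writing $\hat x_j=(x_j-x_i)-(\mathbf e_j-1)x_i$, we obtain for $j\in\{0\}\cup J$
\begin{equation}\label{hats}
\int\hat g_j^2e^{\kappa/\alpha}d\mu\le Cn_j^2,\quad\|\hat\Delta_j\|\le C\alpha n_j,\quad|\hat g_0|\le\kappa,\quad|\hat g_j|\le C\varrho\kappa.
\end{equation}

\emph{Step 4: Derivatives.} Let $\tau=\varrho\min\{\beta,1/(r\sqrt s)\}$. We claim that for $k+l\le3$,
\begin{equation}\label{deriv}
\sum_{j_1,\dots,j_l\in J}\ \sup_x\,e^{-8\beta|x|_\infty}\big|\partial_0^k\partial_{j_1}\cdots\partial_{j_l}\Psi_s(x)\big|\le C\tau^k\beta^l\,v(s).
\end{equation}
Let $q_j=e^{\beta(x_j-u)}/(1+\sum_{j'\in J}e^{\beta(x_{j'}-u)})$, so that $\sum_jq_j\le1$. Then
\[
\partial_jF=((\beta-1)1_{\{j=i\}}-\beta q_j)F,\qquad\partial_{j'}q_j=\beta q_j(1_{\{j=j'\}}-q_{j'}).
\]
Hence for $l\le3$ we have $|\partial_{j_1}\cdots\partial_{j_l}F|\le\beta^lFU_{j_1\dots j_l}$, where the $U$'s are polynomials in $q$ of degree at most $l$, with nonnegative coefficients, whose sum over all indices is at most $C$. Shifting the argument by $x$ multiplies $F$ and each $q_j$ by at most $e^{2\beta|x|_\infty}$. Since $|\mathbf e_j|\le C\varrho$, this proves \eqref{deriv} with $\varrho\beta$ in place of $\tau$.

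For the other bound, note that $\zeta=W(\psi_i)/\|\psi_i\|$ is standard normal and independent of $(W(\hat\psi_j))_{j\in J}$. It enters $Y$ only through the term $\sqrt s\,\|\psi_i\|\zeta\mathbf e$. With $H_k$ the Hermite polynomials, integration by parts gives
\[
\partial_0^k\partial_{j_1}\cdots\partial_{j_l}\Psi_s(x)=(\sqrt s\,\|\psi_i\|)^{-k}\,\EE\big[H_k(\zeta)\,\partial_{j_1}\cdots\partial_{j_l}F(Y+x)\big].
\]
It therefore suffices to show that $\EE[|H_k(\zeta)|F(Y)]\le C\varrho^kv(s)$. Splitting at $|\zeta|=\varrho$,
\[
\EE[|H_k(\zeta)|F(Y)]\le C\varrho^k\Psi_s(0)+Ce^{-\varrho^2/8}\,\EE\big[e^{\zeta^2/4}e^{-|Y_i|}\big].
\]
The last expectation is at most $C/r$. For $s\ge1/2$ this follows by integrating in $\zeta$ first. For $s<1/2$ it follows by conditioning on $\zeta$ and using Lemma \ref{L31}(a). Since $\varrho^2/8\ge2\Lambda$, claim \eqref{deriv} is proved.

\emph{Step 5: Conclusion.} By \eqref{means}, \eqref{hats} and \eqref{deriv},
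\[
|T_1|\le C\alpha\beta\varrho^2v(s),\qquad|T_2|\le C\alpha s(r\tau+\beta\varrho)^2v(s)\le C\alpha\beta^2\varrho^2v(s).
\]
For $T_3$ we use Taylor's formula and \eqref{deriv}. This leads to the integrals $\int|\hat g_{j_1}\hat g_{j_2}\hat g_{j_3}|e^{9\beta\kappa}d\mu$. Bound one factor pointwise by \eqref{hats}, choosing a factor with index $0$ if there is one. Then use $\kappa e^{9\beta\kappa}\le C\alpha e^{\kappa/\alpha}$ and the Cauchy--Schwarz inequality. When $0,1,2,3$ of the indices are zero, the integral is at most $C\alpha$ times $\varrho^3,\varrho^2,r\varrho,r^2$, respectively. Thus
\[
|T_3|\le C\alpha\big(\beta^3\varrho^3+\beta^2\varrho^2\tau+\beta\varrho r\tau^2+r^2\tau^3\big)v(s)\le C\alpha\big(\beta^3\varrho^3s^{-1/2}+r^2\tau^3\big)v(s).
\]
Splitting at $s=(\beta r)^{-2}$ shows that $\int_0^1r^2\tau^3ds\le3\beta\varrho^3$. Hence $\int_0^1|v'|/v\,ds\le C\alpha\beta^3\varrho^3$.
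\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $\mathfrak e=\alpha^{1/4}\Lambda^{3/2}$. We first compare $\pi(u)$ with $\gamma(0)$. From the definitions,
\[
0\le\sum_if_i(x)-f(x)\le\sum_{d_{ij}>\varrho}\min\{1,e^{\beta x_i}\}\min\{1,e^{\beta x_j}\}\le\sum_{d_{ij}>\varrho}\omega\Big(\frac{x_i+x_j}2\Big).
\]
Take $x=\xi-u$ or $x=\eta-u$ with $|u|\le1$. By Lemma \ref{L32} and Condition \ref{C1}(c), the right side has expectation at most $Ce^{-\varrho^2/20}e^\Lambda\bar w=Ce^{-2\Lambda}\bar w$. Summing the estimate of Lemma \ref{L34} over $i$ and using \eqref{negl}, we get
\begin{equation}\label{smooth}
|\EE f(\xi-u)-\EE f(\eta-u)|\le C\mathfrak e\,\big(\EE f(\eta-u)+\gamma(0)\big).
\end{equation}
Let $u_1=2\Lambda/\beta\le2\mathfrak e$. Then
\[
(1-e^{-2\Lambda})1_{\{\max x_i>u_1\}}\le f(x)\le1_{\{\max x_i>-u_1\}}+e^{-2\Lambda}\sum_i\omega(x_i+u_1).
\]
For $x=\xi-u$ or $\eta-u$, the last term has expectation at most $C\alpha\gamma(0)$, by Lemma \ref{L32} with $j=i$. Combining this with \eqref{smooth} and Lemma \ref{L33} gives
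\begin{equation}\label{linear}
|\pi(u)/\gamma(0)-1|\le C(\mathfrak e+|u|),\qquad|u|\le1/2.
\end{equation}

It remains to account for the $R_i$. Let $\bar R_i=\min\{R_i,4\alpha(r_i^2+\Lambda)\}$. Then $\PP_i(\bar R_i>\alpha x)\le2e^{-x}$ for all $x\ge0$, and $|\DD_z\bar R_i|\le|\DD_zR_i|$. By \eqref{weights},
\[
\EE_i(d\PP/d\PP_i)^2=\exp\int(e^{g_i}+e^{-g_i}-2)\,d\mu\le e^{2r_i^2}.
\]
So the Cauchy--Schwarz inequality gives
\begin{equation}\label{trunc}
\PP(R_i\ne\bar R_i)\le2e^{-r_i^2-2\Lambda}\le Ce^{-2\Lambda}w_i.
\end{equation}
Let $u_2=16\alpha\Lambda$. Changing measure and applying Lemma \ref{L31}(b),
\begin{align*}
\PP(u_2\le|\xi_i|\le\bar R_i)&\le e^{-r_i^2/2}\sum_{n\ge0}e^{n+1}\,\PP_i\big(n\le|\xi_i|<n+1,\ \bar R_i\ge n\vee u_2\big)\\
&\le Cw_i\sum_{n\ge0}e^{n-(n\vee u_2)/(8\alpha)}\le Ce^{-2\Lambda}w_i.
\end{align*}
By \eqref{negl}, the union over $i$ of these events and those in \eqref{trunc} has probability at most $C\alpha\gamma(0)$. Outside this union, \eqref{sandwich} gives $\{\max\xi_i>u_2\}\subset\Ev\subset\{\max\xi_i>-u_2\}$. The theorem now follows from \eqref{linear}.
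\end{proof}

\section{Proofs for the SDE (Theorems \ref{T2} and \ref{T3})}\label{S4}

Condition \ref{C2} is assumed throughout. We will verify Condition \ref{C1} for the optimal controls of $\theta_1,\dots,\theta_m$.

\subsection{Optimal Controls and Linearization}

Let $p$ and $p'$ be positive multiples of elements of $\OO$, and let $t\le t'$. We use the distance
\begin{equation}\label{dist}
\rho=\|p-p'\|+\|p'\|\sqrt{t'-t}.
\end{equation}

\begin{lemma}\label{L41}
For $t\in[0,T]$ and $p\in H$ with $\|p\|\le1/C$ there is a function $g=g_{t,p}$ on $\XX\times[0,T]$ with the following properties. Let $x$ be the path controlled by $e^g$.
\begin{enumerate}
\item[(a)] $|g|\le C\|p\|M\le\delta M/4$ and $|g-k_{t,p}|\le C\|p\|^2M$.
\item[(b)] If $L_T(\varphi)\le1$, then $\la p,x^\varphi(t)-x(t)\ra\le L_T(\varphi)-L_T(e^g)$.
\item[(c)] Let $\theta=(t,h,c)$ be a half-space with $c\le1/C$, and let $\sigma=\sigma(t,h)$. For some $\lambda=c\sigma^{-2}(1+O(c))$, the choice $p=\lambda h$ gives
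\[
\la h,x(t)-X^0(t)\ra=c,\qquad I_\theta=L_T(e^g)=\frac{c^2}{2\sigma^2}(1+O(c)).
\]
\item[(d)] Let $g,k$ and $g',k'$ correspond to pairs $(t,p)$ and $(t',p')$ as in \eqref{dist}. Then
\[
\int(g-g')^2e^{\delta M}d\nu_T\le C\rho^2,\qquad\|(g-k)-(g'-k')\|_2\le C(\|p\|+\|p'\|)\rho.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We solve the Hamiltonian system by iteration. Let $P$ belong to a small fixed ball in $C([0,t]:H)$, and set $P=0$ after time $t$. Let $x$ be the mild solution, started from $x_0$, of
\[
\dot x=Ax+b(x)+\int G(x,y)(e^{g}-1)\,\nu(dy),\qquad g(y,s)=\la P(s),G(x(s),y)\ra.
\]
For $x$ within distance $1$ of $X^0$, the integral is $O(\|P\|)$ and is Lipschitz in $(x,P)$. So $x$ exists on $[0,T]$ and is a Lipschitz function of $P$ in the supremum norm. The same is true of
\[
B(s)=Db(x(s))+\int D_xG(x(s),y)(e^{g(y,s)}-1)\,\nu(dy).
\]
Let $\Gamma$ be the evolution operator of $A+B$. The map $P\mapsto\Gamma(t,\cdot)^*p$ is bounded by $C\|p\|$ and has Lipschitz constant $C\|p\|$. For small $p$ it has a unique fixed point in the ball, and this defines $g_{t,p}$.

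The functions $P$, $x-X^0$ and $B-Db(X^0)$ are Lipschitz in $p$ and vanish at $p=0$. With $P^0=\Gamma_0(t,\cdot)^*p$ we have, on $[0,t]$,
\begin{align*}
P(s)-P^0(s)&=\int_s^t\Gamma_0(u,s)^*\big(B(u)-Db(X^0(u))\big)^*P(u)\,du,\\
g-k_{t,p}&=\la P-P^0,G(X^0,y)\ra+\la P,G(x,y)-G(X^0,y)\ra.
\end{align*}
Each term is bilinear in factors that are Lipschitz in $p$ and vanish at $p=0$. Therefore
\begin{equation}\label{lip}
|(g_{t,p}-k_{t,p})-(g_{t,q}-k_{t,q})|\le C(\|p\|+\|q\|)\|p-q\|M,
\end{equation}
and (a) follows by taking $q=0$.

For (d), let $P'$ be the fixed point for $(t',p')$. By uniqueness, on $[0,t]$ we have $g'=g_{t,q}$ with $q=P'(t)$, and $k'=k_{t,q^0}$ with $q^0=\Gamma_0(t',t)^*p'$. Now $\|q-q^0\|\le C\|p'\|^2(t'-t)$, and $\|q^0-p'\|\le C\|p'\|(t'-t)$ by Condition \ref{C2}(d). On $(t,t']$ we have $g=k=0$. So (d) follows from \eqref{lip} on $[0,t]$ and from (a) on $(t,t']$.

For (b), let $n=\int M|\varphi-e^g|\,d\nu_T$ and
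\[
\mathcal K=\int e^g\ell(\varphi e^{-g})\,d\nu_T=L_T(\varphi)-L_T(e^g)-\int g(\varphi-e^g)\,d\nu_T.
\]
The inequality $v(w-1)\le\ell(w)+e^v-1-v$, with $v=\pm\vartheta M$ and $w=\varphi e^{-g}$, gives
\begin{equation}\label{fenchel}
n\le\mathcal K/\vartheta+C\vartheta,\qquad0<\vartheta\le\delta/2.
\end{equation}
The case $p=0$ shows that $\int M|\varphi-1|\,d\nu_T\le C$ when $L_T(\varphi)\le1$. So $n\le C$, and $x^\varphi$ is bounded. Taking $\vartheta$ to be a small multiple of $n$ in \eqref{fenchel} gives $n^2\le C\mathcal K$. By Gronwall's lemma $\sup\|x^\varphi-x\|\le Cn$. Linearizing the equation about $x$ then gives
\begin{equation}\label{expand}
x^\varphi(t)-x(t)=\int_{\XX\times[0,t]}\Gamma(t,s)G(x(s),y)(\varphi-e^g)\,d\nu_T+O(n^2).
\end{equation}
Hence $\la p,x^\varphi(t)-x(t)\ra\le\int g(\varphi-e^g)\,d\nu_T+C\|p\|\mathcal K$. This gives (b) once $C\|p\|\le1$.

For (c), apply \eqref{expand} about $X^0$ with $\varphi=\exp g_{t,\lambda h}$. Together with (a) this gives $\la h,x^\varphi(t)-X^0(t)\ra=\lambda\sigma^2+O(\lambda^2)$ and $L_T(\varphi)=\lambda^2\sigma^2/2+O(\lambda^3)$. The intermediate value theorem provides $\lambda$, and (b) shows that this control is optimal.
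\end{proof}

\begin{lemma}\label{L42}
Under Condition \ref{C3}, $\|k_{t,q}\|_2\ge\|q\|\sqrt t/C$ for $q\in\mathcal V$. For pairs as in \eqref{dist} that come from half-spaces, $\|k_{t,p}-k_{t',p'}\|_2\ge\rho/C$.
\end{lemma}

\begin{proof}
For $q\in\mathcal V$ we have $\Gamma_0(t,s)^*q=q+O(\|q\|(t-s))$. So $\int k_{t,q}^2(y,s)\nu(dy)\ge\|q\|^2/C$ when $0\le t-s\le1/C$, which gives the first claim. Let $\Delta=\|k_{t,p}-k_{t',p'}\|_2$. The same bound on $(t,t']$ gives $\|p'\|\sqrt{t'-t}\le C\Delta$. On $[0,t]$ the difference equals $k_{t,p-p'}+O(\|p'\|(t'-t)M)$. Since $\sigma_0^2\le\sigma^2(t,h)\le Ct$, the first claim now gives $\|p-p'\|\le C\Delta$.
\end{proof}

Fix $g=g_{t,p}$ with $p=\lambda h$, where $h\in\OO$ and $0\le\lambda\le1/C$. Let $x,B,\Gamma$ be as in the proof of Lemma \ref{L41}, and let $\tilde N_g=N-e^g\mu$. Under $\PP_g$, the process $X^\eps$ solves \eqref{sde} with $\tilde N$ replaced by $\tilde N_g$ and $b$ replaced by
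\[
b_g(s,\cdot)=b+\int G(\cdot,y)(e^{g(y,s)}-1)\,\nu(dy).
\]
This drift satisfies Condition \ref{C2}(a) uniformly, and $B(s)=Db_g(s,x(s))$. Put
\[
U=X^\eps-x,\qquad V(s)=\eps\int_{\XX\times[0,s]}\Gamma(s,u)G(x(u),y)\,\tilde N_g(dy,du).
\]
Then $V$ solves the linearized equation and $\xi(g)=\lambda\la h,V(t)\ra/\eps$. Define
\[
Q=\sup_s\|U(s)-V(s)\|+\sqrt\eps\sup_s\|V(s)\|+\sup_{|s-t|\le\eps}|\la h,V(s)-V(t)\ra|.
\]

We need two maximal inequalities for $\mathcal M_f(s)=\eps\int_{\XX\times[0,s]}S(s-u)f\,d\tilde N_g$ with $f$ predictable. If $\|f(y,u)\|\le M(y)1_J(u)$ for an interval $J$, then
\begin{equation}\label{bern}
\PP_g\Big(\sup_s\|\mathcal M_f(s)\|>C\big(\sqrt{\eps|J|v}+\eps v\big)\Big)\le2e^{-v},\qquad v>0.
\end{equation}
If $\|f(y,u)\|\le M(y)Y(u)$, then
\begin{equation}\label{bj}
\EE_g\sup_{u\le s}\|\mathcal M_f(u)\|^4\le C\eps^2\int_0^s\EE_gY^4(u)\,du.
\end{equation}
A unitary dilation of $S$ reduces both to the case where $S$ is the identity \cite{HS}. Then \eqref{bj} is the Bichteler--Jacod inequality \cite{MR}. For \eqref{bern} we use the argument of \cite{Pin}. The Hessian of $\phi(z)=\cosh(\vartheta\|z\|)$ is at most $\vartheta^2\phi$, so
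\[
\phi(z+f)-\phi(z)-\la\nabla\phi(z),f\ra\le\phi(z)\,\vartheta^2\|f\|^2e^{\vartheta\|f\|}.
\]
By It\^o's formula and the maximal inequality for supermartingales,
\[
\PP_g\big(\sup\|\mathcal M_f\|>\eps w\big)\le2\exp\{-\vartheta w+C\vartheta^2|J|/\eps\},\qquad0<\vartheta\le\delta/2.
\]
Taking $\vartheta=\min\{\delta/2,\sqrt{\eps v/|J|}\}$ gives \eqref{bern}.

\begin{lemma}\label{L43}
\begin{enumerate}
\item[(a)] For $1\le v\le1/(C\eps)$, with $\PP_g$-probability at least $1-6e^{-v}$,
\[
\sup_s\|U(s)\|\le C\sqrt{\eps v}\quad\text{and}\quad Q\le C\eps v.
\]
\item[(b)] $\EE_g\int(\DD_zQ)^2e^{g}\,d\mu\le C\eps^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $w=C_1\sqrt{\eps v}$, with $C_1$ to be chosen. We may assume $w\le1$. Let $\tau=\inf\{s:\|U(s)\|>w\}$ and
\[
f_1=G(x(u),y),\qquad f_2=1_{\{u\le\tau\}}\big(G(X^\eps(u-),y)-G(x(u),y)\big).
\]
By \eqref{bern}, outside an event of probability $4e^{-v}$,
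\[
\sup\|\mathcal M_{f_1}\|\le C\sqrt{\eps v},\qquad\sup\|\mathcal M_{f_2}\|\le Cw\sqrt{\eps v}.
\]
Gronwall's lemma then gives $\sup\|V\|\le C\sqrt{\eps v}$, and also $\|U\|\le C\sqrt{\eps v}$ on $[0,\tau\wedge T]$, with $C$ independent of $C_1$. Choosing $C_1>C$ forces $\tau>T$.

The process $U-V$ solves the linearized equation with forcing $\mathcal M_{f_2}$ and an extra drift $O(\|U\|^2)$. So $\sup\|U-V\|\le C\eps v$. Finally,
\begin{equation}\label{weak}
d\la h,V\ra=\la(A^*+B^*)h,V\ra\,ds+\eps\int\la h,G(x(s),y)\ra\,\tilde N_g(dy,ds).
\end{equation}
By \eqref{bern} with $|J|\le2\eps$, the last term of $Q$ is at most $C\eps v$ outside a further event of probability $2e^{-v}$.

(b) If $z$ is drawn from a finite part of the intensity, the law of $N+\delta_z$ is absolutely continuous with respect to that of $N$, by the Mecke formula. So for almost every $z=(y,u)$, the process $X^\eps(N+\delta_z)$ solves the same equation with one extra jump $\eps G(X^\eps(u-),y)$ at time $u$. Also $\DD_zV(s)=\eps\Gamma(s,u)G(x(u),y)1_{\{s\ge u\}}$. By \eqref{bj} and Gronwall's lemma,
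\[
\EE_g\sup\|U\|^4\le C\eps^2,\qquad\EE_g\sup\|\DD_zU\|^4\le C\eps^4M^4(y).
\]
The process $\DD_zU-\DD_zV$ solves the linearized equation with three inputs. These are an initial jump of size at most $\eps M(y)\|U(u-)\|$, a drift of size $C(\|U\|+\|\DD_zU\|)\|\DD_zU\|$, and a term $\mathcal M_f$ with $\|f\|\le M\|\DD_zU(\cdot-)\|$. Hence
\[
\EE_g\sup\|\DD_zU-\DD_zV\|^2\le C\eps^3(M^2(y)+M^4(y)).
\]
The second term of $Q$ changes by at most $C\eps^{3/2}M(y)$. By \eqref{weak}, the third changes by at most $C\eps M(y)(\eps+1_{\{|u-t|\le\eps\}})$. Integrating the squares against $e^g\mu\le\eps^{-1}e^{\delta M/4}\nu_T$ gives (b).
\end{proof}

\subsection{Proof of Theorem \ref{T2}}\label{S42}

Write $r_\theta=\sqrt{2I_\theta/\eps}$ and $Y_\theta=\la h,Z(t)\ra/\sigma(t,h)$. For $\theta_i=(t_i,h_i,c_i)$, let $\lambda_i$, $g_i$, $x_i$, $U_i$, $Q_i$ be the objects constructed above, and let $k_i=k_{t_i,\lambda_ih_i}$. Then $r(g_i)=r_{\theta_i}=r_i$. By Lemma \ref{L41}(c),
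\[
a/C\le\lambda_i\le C\bar a,\qquad1\le r_i\le C\bar a/\sqrt\eps,\qquad r_*:=\min_ir_i\le Ca/\sqrt\eps,
\]
and the last constant does not depend on $K$. Since $\eps\le a^2$, we also have $\bar a\le Ca\sqrt{\log(1/a)}$.

\medskip\emph{Step 1: Removing the half-spaces with $c>\bar a$.} Their contribution to $\pi$ is at most $\PP(\sup\|X^\eps-X^0\|>\bar a)$. Since $I_\theta$ is nondecreasing in $c$, Lemma \ref{L41}(c) shows that their contribution to $\gamma$ or $\gamma_0$ is at most $\PP(\sqrt\eps\sup\|Z\|>\bar a/2)$. By Lemma \ref{L43}(a) with $\lambda=0$ and by Fernique's theorem, both are at most $Ce^{-\bar a^2/(C\eps)}$. We fix $K$ so large that this is at most
\begin{equation}\label{far}
C\eps\,e^{-r_*^2}\le C\eps\,\bar\Phi(r_*).
\end{equation}
Now $\gamma,\hat\gamma\ge\bar\Phi(r_*)$. So it suffices to prove the theorem when $c\le\bar a$ for all $\theta\in\Theta$, and we assume this.

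\medskip\emph{Step 2: The event.} Let $R_i=\lambda_iQ_i/\eps$. If $\theta=(t,h,c)$ lies in the cell of $\theta_i$, the definition of $Q_i$ gives
\[
|\lambda_i\eps^{-1}\la h,U_i(t)\ra-\xi_i|\le R_i.
\]
The event attached to $\theta_i$ is $\{\la h_i,U_i(t_i)\ra>0\}$, so it contains $\{\xi_i>R_i\}$.

Next apply Lemma \ref{L41}(b) to $\theta$, with $\varphi=e^{g_i}$. Since $I_{\theta_i}\le I_\theta$, it gives $\la h,x_i(t)-X^0(t)\ra\le c$. So the event attached to $\theta$ is contained in $\{\la h,U_i(t)\ra>0\}$, and hence in $\{\xi_i>-R_i\}$. Thus $\Ev_\Theta$ satisfies \eqref{sandwich}. By Lemma \ref{L43}, Condition \ref{C1}(d) holds whenever $\alpha\ge C\bar a$ and $\Lambda\le C\log(1/\eps)$.

\medskip\emph{Step 3: Condition \ref{C1} in general.} Let $\kappa=C_1\bar aM$, with $C_1$ so large that $|g_i|\le\kappa$. Take $\Lambda=C\log(1/\eps)\ge\log m$, which gives Condition \ref{C1}(c). Let $\alpha\ge C_2\bar a\log(1/\eps)$ with $C_2$ large. For $|f|\le2\kappa$,
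\[
\int f^2e^{\kappa/\alpha}d\mu\le e\|f\|_\mu^2+\frac C\eps\int_{\{C_1M>C_2\log(1/\eps)\}}M^2e^{\delta M/2}d\nu\le e\|f\|_\mu^2+1.
\]
So Condition \ref{C1}(a) holds. Theorem \ref{T1} and Remark \ref{R1} now give part (b) of the theorem.

For the other parts take $\chi_i=r_ik_i/\|k_i\|_\mu$ and $W=W_0/\sqrt\eps$. Then $\eta_i=r_i(Y_{\theta_i}-r_i)$. By Lemma \ref{L41}(a),
\[
\|g_i-k_i\|_\mu+\|\Xi(g_i)-g_i\|_\mu\le C\lambda_i^2/\sqrt\eps.
\]
Since $r_i=\|\Xi(g_i)\|_\mu$, it follows that
\begin{equation}\label{chi}
\|\chi_i-g_i\|_\mu\le C\lambda_i^2/\sqrt\eps\le C\bar a\,r_i.
\end{equation}
Hence Condition \ref{C1} holds with
\begin{equation}\label{par1}
\alpha=C\big(\bar a\log(1/\eps)+\bar a^2/\sqrt\eps\big),\qquad\Lambda=C\log(1/\eps).
\end{equation}

\medskip\emph{Step 4: Condition \ref{C1} in the setting of part (a).} We show that one may take
\begin{equation}\label{par2}
\alpha=C\bar a,\qquad\Lambda=C\log(1/a).
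\end{equation}
Statements about pairs $i\ne j$ are empty if $m=1$. Otherwise Condition \ref{C3} holds. Let $\rho_{ij}$ be the distance \eqref{dist} between $(t_i,\lambda_ih_i)$ and $(t_j,\lambda_jh_j)$. By Lemmas \ref{L41}(d) and \ref{L42}, the quantities $d_{ij}$, $\|k_i-k_j\|_\mu$ and $\rho_{ij}/\sqrt\eps$ are comparable. Therefore $\int f^2e^{\delta M}d\mu\le C\|f\|_\mu^2$ for $f=g_i-g_j$. The same holds for $f=g_i$, because $\sigma\ge\sigma_0$. By Jensen's inequality $\int f^2e^{\delta M/n}d\mu\le C^{1/n}\|f\|_\mu^2$, and a large fixed $n$ gives Condition \ref{C1}(a).

For Condition \ref{C1}(b), the bound on $\|\chi_i-g_i\|_\mu$ is \eqref{chi}. Let $v_i=\Xi(g_i)-k_i$. Lemma \ref{L41} and the bound on $\Xi'$ give
\[
\|v_i\|_\mu\le C\bar a\|k_i\|_\mu,\qquad\|v_i-v_j\|_\mu\le C\bar a\,d_{ij}.
\]
We have $\chi_i-k_i=\mathcal T(k_i,v_i)$, where $\mathcal T(k,v)=(\|k+v\|_\mu-\|k\|_\mu)k/\|k\|_\mu$. We claim that
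\[
\|\mathcal T(k_i,v_i)-\mathcal T(k_j,v_j)\|_\mu\le C\bar a\,d_{ij}.
\]
If $\|k_i-k_j\|_\mu\ge\|k_i\|_\mu/2$, this follows from $\|\mathcal T(k,v)\|_\mu\le\|v\|_\mu$. Otherwise integrate along the segment, using $\|\partial_v\mathcal T\|\le1$ and $\|\partial_k\mathcal T\|\le3\|v\|_\mu/\|k\|_\mu$. Together with Lemma \ref{L41}(d), this proves Condition \ref{C1}(b).

Finally, $\rho_{ij}\ge a(\|h_i-h_j\|+|t_i-t_j|^{1/2})/C$. There is at most one $\theta_j$ in each cell. So for $n\ge1$, at most $C(n/a)^{2+\dim\mathcal V}$ indices $j$ satisfy $d_{ij}\le n$. This gives Condition \ref{C1}(c).

\medskip\emph{Step 5: From the subfamily back to $\Theta$.} With either \eqref{par1} or \eqref{par2}, Theorem \ref{T1} compares $\pi$ with $\gamma(0)=\PP(\max_i\eta_i>0)$. Clearly $\gamma(0)\le\gamma$. We show that $\gamma\le(1+C\alpha\Lambda)\gamma(0)$.

For $\theta$ in the cell of $\theta_i$, let $\varsigma_\theta=\EE Y_\theta Y_{\theta_i}$, and let $O_i=\max_\theta(Y_\theta-\varsigma_\theta Y_{\theta_i})\ge0$. Then $O_i$ is independent of $Y_{\theta_i}$. The analogue of \eqref{weak} for $Z$ bounds $|\la h,Z(t)\ra-\la h_i,Z(t_i)\ra|$ by $C\sqrt\eps\sup\|Z\|$ plus the oscillation of a continuous martingale with quadratic variation at most $C\eps$. Consequently
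\[
|\sigma(t,h)-\sigma(t_i,h_i)|\le C\sqrt\eps,\qquad1-C\eps\le\varsigma_\theta\le1,\qquad\EE e^{O_i^2/(C\eps)}\le2.
\]
Let $u=C_3\alpha\Lambda\le1$. Suppose that $\eta_i\le-u$ and that $Y_\theta>r_\theta$ for some $\theta$ in the cell. Since $r_\theta\ge r_i$, we then have $r_iO_i>u$ and $Y_{\theta_i}^++O_i>r_i$. The normal hazard rate is at most $2r_i$ on $(-\infty,r_i]$. So this event has probability at most
\[
2\EE\big[\bar\Phi(r_i-O_i);\,r_iO_i>u\big]\le2\bar\Phi(r_i)\,\EE\big[e^{2r_iO_i};\,r_iO_i>u\big]\le Ce^{-2\Lambda}w_i.
\]
The last step uses $r_i\sqrt\eps\le C\alpha$ and a large $C_3$. By \eqref{negl} and Lemma \ref{L33},
\[
\gamma\le\gamma(-u)+C\alpha\gamma(0)\le(1+C\alpha\Lambda)\gamma(0).
\]
Thus $|\pi/\gamma-1|\le C\alpha^{1/4}\Lambda^{3/2}$. Substituting \eqref{par2} gives (a), and substituting \eqref{par1} gives (c).

\medskip\emph{Step 6: Part (d).} We may assume $a\le\eps^{1/3}$. The event defining $\gamma_0$ is that $r_\theta(Y_\theta-r_\theta)>u_\theta$ for some $\theta$, where $u_\theta=r_\theta\big(c/(\sigma(t,h)\sqrt\eps)-r_\theta\big)$. By Lemma \ref{L41}(c), $|u_\theta|\le C\bar a^3/\eps$. Lemma \ref{L33}, applied to the whole family $\Theta$, gives $|\gamma_0/\gamma-1|\le C\bar a^3/\eps$. Combining this with (c) proves (d). \hfill$\Box$

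\subsection{Proofs of Corollary \ref{Cor} and Theorem \ref{T3}}

\begin{proof}[Proof of Corollary \ref{Cor}]
For any $t_0>0$, Lemma \ref{L42} bounds $\sigma$ from below on $[t_0,T]\times\OO$. By right continuity and separability, the exit event on $[t_0,T]$ and the Gaussian event in \eqref{main} are unions over a common countable family of half-spaces. So their probabilities are asymptotically equivalent, by Theorem \ref{T2}(a).

A single half-space with $t=T$ shows that both probabilities are eventually at least $e^{-C_1a^2/\eps}$, with $C_1$ independent of $t_0$. Take $v=2C_1a^2/\eps$ and $\lambda=0$. By Lemma \ref{L43}(a) and by \eqref{bern} on $[0,t_0]$,
\[
\sup_{s\le t_0}\|X^\eps(s)-X^0(s)\|\le Q+\sup_{s\le t_0}\|V(s)\|\le C(a^2+a\sqrt{t_0})
\]
outside an event of probability $Ce^{-v}$. For small $t_0$, exit before time $t_0$ is therefore negligible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
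We have $\EE_{\mathbb Q}\hat\pi^2=\EE[1_{\Ev_\Theta}\,d\PP/d\mathbb Q]$, and for every $i$,
\[
d\PP/d\mathbb Q\le(m+1)\min\{1,e^{-\xi_i-r_i^2/2}\}.
\]
By Steps 2 and 4, each triple $(g_i,\chi_i,R_i)$ on its own satisfies Condition \ref{C1} with the parameters \eqref{par2}. So \eqref{trunc} gives $\PP(R_i\ne\bar R_i)\le2e^{-r_i^2}$. Also
\[
\EE\big[e^{-\xi_i-r_i^2/2};\,\xi_i>-\bar R_i\big]\le e^{-r_i^2}\,\EE_ie^{2\bar R_i}\le Ce^{-r_i^2}.
\]
Together with \eqref{far} and \eqref{sandwich}, this gives $\EE_{\mathbb Q}\hat\pi^2\le Cm^2e^{-r_*^2}$. Theorem \ref{T2}(a) for one half-space gives $\pi\ge e^{-r_*^2/2}/(Cr_*)$. Both $m$ and $r_*$ are bounded by powers of $1/\eps$, and the result follows.
\end{proof}

\section{Examples}\label{S5}

\textbf{Sharpness of the exponents.} Let $T=1$, and let $X^\eps$ be $\eps$ times a compensated Poisson process of rate $1/\eps$. The half-space $\{X^\eps(1)>a\}$ has cost $\ell(1+a)=a^2/2-a^3/6+O(a^4)$. For $a=\eps^{1/3}$, Theorem \ref{T2}(a) gives $\pi/\gamma_0\to e^{1/6}$. So the range in part (d) cannot be enlarged.

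Next let $H=\RR^3$, $A=0$, $x_0=0$ and $T=1$. Let $\nu$ be counting measure on $\{e_1,e_2,-e_2\}$, let $G(x,y)=y$, and let $b(x)=(0,0,\sin x_1\sin x_2)$. Consider the two half-spaces $(1,(e_1\pm e_3)/\sqrt2,a)$. They have the same cost $\eps r^2/2$, by symmetry. Since $Z_3=0$, we get $\gamma=\bar\Phi(r)$.

In the construction of Lemma \ref{L41}, $P_3=\pm\lambda/\sqrt2$ and $x_1(s)=\lambda s/\sqrt2+O(\lambda^2)$. Therefore
\[
P_2(s)=\int_s^1P_3\sin x_1\cos x_2\,du=\pm\lambda^2(1-s^2)/4+O(\lambda^3),
\]
and so $d_{12}\ge a^2/(C\sqrt\eps)$. If $a=\eps^q$ with $0<q<1/4$, then $d_{12}\to\infty$, and Lemma \ref{L32} gives $\hat\gamma\sim2\bar\Phi(r)$. By Theorem \ref{T2}(b), $\pi/\gamma\to2$. Thus the scale $\eps^{1/4}$ in part (c) is sharp, and Condition \ref{C3} cannot be dropped from part (a).

\medskip\noindent\textbf{A pollutant in a waterway.} Consider the model of \cite[Section 6]{BDG}. The concentration lies in $H=L^2([0,l]^d,\rho_0\,dx)$, where $\rho_0(x)=e^{-V\cdot x/D}$ for a velocity $V$ and a diffusivity $D$. The operator $A=D\Delta-V\cdot\nabla-\alpha_0$, with $\alpha_0>0$ and Neumann boundary conditions, is self-adjoint and negative. A mark $y=(x,w)$ deposits an amount $w$ on the ball $B_\zeta(x)$ of volume $c_\zeta$:
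\[
G(v,(x,w))=w\,K_0(v)\,c_\zeta^{-1}1_{B_\zeta(x)}.
\]
The factor $K_0$ and the reaction term have bounded Lipschitz derivatives, and $\nu$ is finite. After $\int G\,d\nu$ is added to the drift, the equation has the form \eqref{sde}. Conditions \ref{C2}(a)--(c) hold with $M=Cw$ as soon as $w$ has an exponential moment. In particular the amounts may be exponentially distributed, which \cite{BDG} excludes.

Let $\OO$ consist of the normalized translates of a smooth bump function, with supports in a compact subset of the open box. These observables are local averages of the concentration, and Condition \ref{C2}(d) holds. Parts (b)--(d) of Theorem \ref{T2} then give, with vanishing relative error, the probability that an allowed level is exceeded at one of any number of places and times with $\sigma\ge\sigma_0$. Theorem \ref{T3} gives an estimator for it.

Suppose instead that there are finitely many monitoring stations $h_1,\dots,h_n$. Condition \ref{C3} holds if $K_0(X^0(s))\ne0$ for all $s$ and the functions $w\la h_j,1_{B_\zeta(x)}\ra$ are linearly independent in $L^2(\nu)$. Part (a) then covers the entire moderate range. In the linear model, where $K_0=1$ and there is no reaction term, $g_{t,\lambda h}=\lambda k_{t,h}$. The corrected thresholds are then explicit:
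\[
I_{(t,h,c)}=\sup_{\lambda\ge0}\Big\{\lambda c-\int\big(e^{\lambda k_{t,h}}-1-\lambda k_{t,h}\big)\,d\nu_T\Big\},
\]
where $k_{t,h}((x,w),s)=1_{\{s\le t\}}\,wc_\zeta^{-1}\la S(t-s)h,1_{B_\zeta(x)}\ra$.

\begin{thebibliography}{99}\small
\bibitem{vB} B. von Bahr. Multi-dimensional integral limit theorems for large deviations. \emph{Ark. Mat.} 7 (1967).
\bibitem{BDG} A. Budhiraja, P. Dupuis and A. Ganguly. Moderate deviation principles for stochastic differential equations with jumps. \emph{Ann. Probab.} 44 (2016). arXiv:1401.7316.
\bibitem{BW} A. Budhiraja and R. Wu. Moderate deviation principles for weakly interacting particle systems. \emph{Probab. Theory Related Fields} 168 (2017).
\bibitem{CL1} H. P. Chan and T. L. Lai. Saddlepoint approximations and nonlinear boundary crossing probabilities of Markov random walks. \emph{Ann. Appl. Probab.} 13 (2003).
\bibitem{CL2} H. P. Chan and T. L. Lai. Maxima of asymptotically Gaussian random fields and moderate deviation approximations to boundary crossing probabilities of sums of random variables with multidimensional indices. \emph{Ann. Probab.} 34 (2006).
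\bibitem{Ch} S. Chatterjee. A simple invariance theorem. arXiv:math/0508213.
\bibitem{CS} L. H. Y. Chen and Q.-M. Shao. Normal approximation for nonlinear statistics using a concentration inequality approach. \emph{Bernoulli} 13 (2007).
\bibitem{CCK} V. Chernozhukov, D. Chetverikov and K. Kato. Gaussian approximations and multiplier bootstrap for maxima of sums of high-dimensional random vectors. \emph{Ann. Statist.} 41 (2013).
\bibitem{DXZZ} Z. Dong, J. Xiong, J. Zhai and T. Zhang. A moderate deviation principle for 2-D stochastic Navier--Stokes equations driven by multiplicative L\'evy noises. \emph{J. Funct. Anal.} 272 (2017).
\bibitem{DJ} P. Dupuis and D. Johnson. Moderate deviations-based importance sampling for stochastic recursive equations. \emph{Adv. Appl. Probab.} 49 (2017).
\bibitem{FK} X. Fang and Y. Koike. From $p$-Wasserstein bounds to moderate deviations. \emph{Electron. J. Probab.} 28 (2023).
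\bibitem{GS} A. Ganguly and P. Sundar. A class of stochastic partial differential equations with jumps in fluid dynamics: large and moderate deviation asymptotics. arXiv:2610.05837.
\bibitem{GSS} I. Gasteratos, M. Salins and K. Spiliopoulos. Importance sampling for stochastic reaction-diffusion equations in the moderate deviation regime. arXiv:2206.00646.
\bibitem{HS} E. Hausenblas and J. Seidler. Stochastic convolutions driven by martingales: maximal inequalities and exponential integrability. \emph{Stoch. Anal. Appl.} 26 (2008).
\bibitem{KMB} A. K. Kuchibhotla, S. Mukherjee and D. Banerjee. High-dimensional CLT: improvements, non-uniform extensions and large deviations. \emph{Bernoulli} 27 (2021).
\bibitem{LP} G. Last and M. Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.
\bibitem{LR} R. Lugannani and S. Rice. Saddle point approximation for the distribution of the sum of independent random variables. \emph{Adv. Appl. Probab.} 12 (1980).
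\bibitem{MPR} C. Marinelli, C. Pr\'ev\^ot and M. R\"ockner. Regular dependence on initial data for stochastic evolution equations with multiplicative Poisson noise. \emph{J. Funct. Anal.} 258 (2010).
\bibitem{MR} C. Marinelli and M. R\"ockner. On maximal inequalities for purely discontinuous martingales in infinite dimensions. \emph{S\'eminaire de Probabilit\'es XLVI}, Springer, 2014.
\bibitem{Na} F. Nazarov. On the maximal perimeter of a convex set in $\RR^n$ with respect to a Gaussian measure. \emph{Lecture Notes in Math.} 1807, Springer, 2003.
\bibitem{Os} L. V. Osipov. On large deviations for sums of random vectors in $\RR^k$. \emph{J. Multivariate Anal.} 11 (1981).
\bibitem{Pe} V. V. Petrov. \emph{Sums of Independent Random Variables}. Springer, 1975.
\bibitem{Pin} I. Pinelis. Optimum bounds for the distributions of martingales in Banach spaces. \emph{Ann. Probab.} 22 (1994).
\bibitem{Pi} V. I. Piterbarg. \emph{Asymptotic Methods in the Theory of Gaussian Processes and Fields}. American Mathematical Society, 1996.
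\bibitem{SB} J. S. Sadowsky and J. A. Bucklew. On large deviations theory and asymptotically efficient Monte Carlo estimation. \emph{IEEE Trans. Inform. Theory} 36 (1990).
\bibitem{SY} D. Siegmund and B. Yakir. Tail probabilities for the null distribution of scanning statistics. \emph{Bernoulli} 6 (2000).
\bibitem{We} A. D. Wentzell. \emph{Limit Theorems on Large Deviations for Markov Stochastic Processes}. Kluwer, 1990.
\end{thebibliography}

\end{document}
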